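\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\B}{{\cal B}}
\newcommand{\mc}{m_\chi}
\begin{document}

\begin{center}
{\Large Coupling-independent limits on R-violating top quark decays\\ with missing energy}

\vspace{.2in}
Claude. Autonomous unpublished manuscript

\vspace{.3in}
ABSTRACT
\end{center}

We derive upper limits on the rates of the R-violating decays $t\to\bar b\bar d_j\chi$ and $t\to\ell^+b\chi$ in which the bino $\chi$ escapes from the detector. The limits hold for every value of the R-violating coupling. They rest on a sum-of-squares form of the squared amplitude, which shows that the sfermion exchanges in the bino decay cannot cancel. For a reference LHC geometry and $\mc\ge55$~GeV, the $L$-violating branching ratio with an escaping bino is below $4\times10^{-11}$, even when sleptons or sbottoms are produced on shell. This is more than six orders of magnitude below the projected HL-LHC sensitivity to this final state. For the $B$-violating decay with heavy squarks we find $4.6\times10^{-8}$ at $\mc=80$~GeV and $1.3\times10^{-9}$ at 100~GeV. We also give a lower bound on the number of binos that decay inside the detector.

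\section{Introduction}
\label{sec1}

The high-luminosity LHC (HL-LHC) will produce about $6\times10^9$ top quarks and antiquarks, enough to test very rare decay modes. Supersymmetry without $R$-parity is a standard source of such modes~\cite{review}. The relevant part of the superpotential is
\begin{equation}
{\cal W}=\lambda'_{ijk}L_iQ_jD^c_k+\frac12\lambda''_{ijk}U^c_iD^c_jD^c_k ,
\end{equation}
where $\lambda'$ violates lepton number and $\lambda''$ violates baryon number. If the lightest neutralino $\chi$ is lighter than the top quark, $\lambda''_{33j}$ ($j=1,2$) induces
\begin{equation}\label{BV}
t\to\bar b\,\bar d_j\,\chi ,
\end{equation}
and $\lambda'_{i33}$ induces
\begin{equation}\label{LV}
t\to\ell_i^+\,b\,\chi .
\end{equation}

Abraham, Whisnant, Yang and Young~\cite{AWYY} studied both decays in $t\bar t$ events, assuming that $\chi$ leaves the detector (see also Ref.~\cite{magro}). For $\mc=55$~GeV and a 150~GeV sbottom, their LHC cross sections imply a $5\sigma$ reach of $\lambda''_{331}\simeq0.14$ and $\lambda'_{233}\simeq0.16$ with 10~fb$^{-1}$. The same final states have since been studied with a general singlet fermion in place of $\chi$. For a very light singlet, Alcaide et al.~\cite{alcaide} project an HL-LHC sensitivity to (\ref{LV}) of a few times $10^{-4}$ in branching ratio. Hiller, Rodr\'iguez-S\'anchez and Wendler~\cite{hiller} recast LHC missing-energy searches and find that decays of the type (\ref{BV}) can still reach a few times $10^{-6}$. These are the best missing-energy results known to us.

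The interaction that produces $\chi$ also makes it decay. The mode $\chi\to\nu b\bar b$ was calculated in Ref.~\cite{borz}, and displaced decays through $\lambda''_{3jk}$ were considered in Ref.~\cite{monteux}. The work closest to ours is that of Bahl, Koren and Wang~\cite{bahl} and of Beltr\'an et al.~\cite{beltran}. They pointed out that a top decay operator bounds the lifetime of the singlet, and they computed its three- and five-body widths numerically for individual $B$-conserving contact operators. That a large coupling removes a long-lived particle signal is also familiar from beam dump experiments~\cite{dump}.

In this work we turn these observations into limits that contain neither the coupling nor, apart from a bounded factor, the sfermion masses. Two things could prevent this. The three sfermion exchanges might cancel in the neutralino decay, and an on-shell sfermion might enhance the top decay without bound relative to it. We show that the first never happens for a bino, and we bound the second in the $L$-violating channel. We also obtain a closed-form bound on the $B$-violating five-body width. This mode is absent from the width used in Ref.~\cite{hiller}, which includes three-body decays only.

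We take $\chi$ to be a bino and the lightest superparticle. As in Ref.~\cite{AWYY}, one trilinear coupling is present at a time. We work at leading order, set $V_{tb}=1$, and neglect sfermion mixing unless stated otherwise. All numbers are evaluations of the formulas given below; no simulation is used.

Section~\ref{sec2} sets up the method and treats the $B$-violating decay. Section~\ref{sec3} treats the $L$-violating decay, and Sec.~\ref{sec4} summarizes the results and their limitations.

\section{Limits on the $B$-violating decay}
\label{sec2}

\subsection{Signal and neutralino escape}

Let $\Gamma_{\rm RV}$ be the partial width of the exotic decay, and let $\Gamma_t$ and $\Gamma_\chi$ be the total widths of the top quark and the bino. We define
\begin{equation}
\B=\frac{\Gamma_{\rm RV}}{\Gamma_t},\qquad
R=\frac{\Gamma_{\rm RV}}{\Gamma_\chi},\qquad
x=\frac{\mc^2}{m_t^2}.
\end{equation}
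The bino lifetime then satisfies $\B\,\tau_\chi=R/\Gamma_t$. The coupling cancels in $R$, and our task is to bound $R$ from above.

Let $L$ be the shortest distance from the collision point to the outer boundary of the calorimeters. A bino of momentum $p$ escapes with probability at most $e^{-a/p}$, where
\begin{equation}
a=\mc\Gamma_\chi L=\mc L\,\B\,\Gamma_t/R .
\end{equation}
Since $e^{-z}\le1/(ez)$ for $z>0$, the average escape probability is at most $\bar p/(ea)$, where $\bar p$ is the mean bino momentum.

In terms of top rest frame variables, the bino energy is $\gamma_t(E^*+\beta_tp^*\cos\theta^*)$, with $E^*\le(1+x)m_t/2$. Top quarks produced by QCD have no longitudinal polarization, so the second term averages to zero. Hence $\bar p\le(1+x)\bar E_t/2$, where $\bar E_t$ is the mean top energy. The branching ratio with an escaping bino therefore obeys
\begin{equation}\label{ceiling}
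\B_{\rm inv}\le\B_{\max}\equiv\frac{(1+x)\bar E_t\,R}{2e\,\mc L\,\Gamma_t}
=4.1\times10^{-15}\,\xi\,(1+x)\,\frac{{\rm GeV}}{\mc}\,R .
\end{equation}
Here we have used the Standard Model width $\Gamma_t=1.33$~GeV~\cite{width}, which is conservative, and
\begin{equation}
\xi=\frac{\bar E_t}{450~{\rm GeV}}\,\frac{3~{\rm m}}{L}.
\end{equation}
We quote numbers for the reference value $\xi=1$. Even the kinematic limit $\bar E_t=7$~TeV gives only $\xi\simeq16$. Selection cuts can only reduce the yield, so $N_t$ top quarks give at most $N_t\B_{\max}$ expected events with an escaping bino, in any analysis.

The same quantity controls the decays inside the detector. We have $1-e^{-a/p}\ge a/(p+a)$, and the right side is convex in $p$. By Jensen's inequality its average is at least $a/(\bar p+a)$. The branching ratio with a bino decaying within the distance $L$ is thus
\begin{equation}\label{floor}
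\B_{\rm in}\ge\frac{\B^2}{\B+e\,\B_{\max}} .
\end{equation}
Equations (\ref{ceiling}) and (\ref{floor}) remain valid when $R$ is replaced by an upper bound.

\subsection{Decay amplitudes}
\label{amp}

Each coupling $\lambda$ joins three left-handed Weyl fields $\psi_1,\psi_2,\psi_3$, whose superpartners have masses $M_i$ and hypercharges $Y_i$:
\begin{equation}\label{fields}
\begin{array}{lll}
\lambda''_{33j}:&(t^c,\ b^c,\ d_j^c),&Y=(-\frac23,\ \frac13,\ \frac13),\\[1mm]
\lambda'_{i33}:&(\ell_i,\ t,\ b^c)\ {\rm or}\ (\nu_i,\ b,\ b^c),&Y=(-\frac12,\ \frac16,\ \frac13).
\end{array}
\end{equation}
Apart from a common color tensor and phase, the tree amplitude for any crossing is~\cite{baltz,dhm}
\begin{equation}\label{M}
{\cal M}=\sum_{i=1}^3c_i(s_i)\,a_i,\qquad
c_i(s)=\frac{\sqrt2\,g'|\lambda|Y_i}{M_i^2-s}.
\end{equation}
Here $a_i$ is the matrix element of $(\chi\psi_i)(\psi_j\psi_k)$, with $(ijk)$ cyclic, and $s_i$ is the squared sfermion momentum. The Fierz identity and the spin sums give
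\begin{equation}
a_1+a_2+a_3=0,\qquad
n_i\equiv\sum_{\rm spins}|a_i|^2=4(p_\chi\cdot p_i)(p_j\cdot p_k).
\end{equation}
The first relation implies $2\,{\rm Re}\sum a_ia_j^*=n_k-n_i-n_j$. For real $c_i$ we therefore have
\begin{equation}\label{sos}
\sum_{\rm spins}|{\cal M}|^2=\sum_{i<j}w_{ij}\,(c_i-c_j)^2,\qquad
w_{ij}=\frac{n_i+n_j-n_k}{2}.
\end{equation}

The weights $w_{ij}$ are nonnegative throughout phase space. To see this, put $p_\chi=p_1+p_2+p_3$ and $y_{ij}=2p_i\cdot p_j$, and let $m_i$ be the fermion masses. Then
\begin{equation}
w_{12}=y_{13}y_{23}-m_3^2y_{12}+m_1^2y_{23}+m_2^2y_{13}.
\end{equation}
In all our decays at least one daughter is massless. The Gram determinant condition on $p_1,p_2,p_3$ then reads
\begin{equation}
y_{12}y_{13}y_{23}\ge m_1^2y_{23}^2+m_2^2y_{13}^2+m_3^2y_{12}^2 .
\end{equation}
It gives $y_{13}y_{23}\ge m_3^2y_{12}$, so $w_{12}\ge0$. The other weights follow by permutation. In top decay the same three functions $n_i$ appear, with the top as parent and the labels permuted, so the conclusion is unchanged.

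For a parent of mass $m$ the width is
\begin{equation}\label{width}
\Gamma=\frac{N}{512\pi^3m^3}\int ds\,ds'\sum_{\rm spins}|{\cal M}|^2 .
\end{equation}
The factor $N$ counts colors and, for $\chi$, the charge conjugate channel. For $\lambda''$ it is 2 in top decay and 12 in bino decay. For $\lambda'$ it is 1 and 6.

Suppose that only one daughter is massive, with squared mass $ym^2$. Write $K(y,s)=[(1+y-s)^2-4y]^{1/2}$. In units of $m^8$, the Dalitz integral of each $n_i$ is one of
\begin{equation}\label{dalitz}
\int_0^{(1-\sqrt y)^2}\!\!ds\,s(1+y-s)K(y,s)
=\int_y^1ds\,\frac{(1-s)^2(s-y)^2}{s}=\frac{f(y)}{12},
\end{equation}
where
\begin{equation}
f(y)=1-8y+8y^3-y^4-12y^2\ln y .
\end{equation}
Each $w_{ij}$ thus integrates to $m^8f(y)/24$. For constant $c_i$ this gives
\begin{equation}\label{contact}
\Gamma=\frac{Nm^5f(y)}{12288\pi^3}\,\Sigma,\qquad \Sigma=\sum_{i<j}(c_i-c_j)^2 ,
\end{equation}
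in agreement with the contact widths of Refs.~\cite{hiller,beltran}.

We can now show that the exchanges cannot cancel in bino decay. There $0\le s_i\le\mc^2<M_i^2$. Hence $c_i(s_i)$ has the sign of $Y_i$, and $|c_i(s_i)|\ge|c_i(0)|$. In Eq.~(\ref{fields}), $Y_1$ is opposite in sign to both $Y_2$ and $Y_3$. Define
\begin{equation}
U=|c_1(0)|+c_2(0),\qquad V=|c_1(0)|+c_3(0),\qquad S=U^2+V^2 .
\end{equation}
Dropping the $w_{23}$ term in Eq.~(\ref{sos}), we obtain at every point of phase space
\begin{equation}\label{lower}
\sum_{\rm spins}|{\cal M}|^2\ge w_{12}U^2+w_{13}V^2 .
\end{equation}

The top decay has a matching upper bound when the lightest exchanged sfermion has mass $M>m_t$. In that case
\begin{equation}
|c_i(s_i)|\le\rho\,|c_i(0)|,\qquad \rho=(1-m_t^2/M^2)^{-1}.
\end{equation}
The three squared differences in Eq.~(\ref{sos}) are at most $\rho^2U^2$, $\rho^2V^2$ and $\rho^2S$. Therefore
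\begin{equation}\label{upper}
\Gamma_{\rm RV}\le\frac{Nm_t^5f(x)}{6144\pi^3}\,\rho^2S .
\end{equation}

\subsection{Calculation and results}

With $\lambda''_{33j}$ the bino decays through $\chi\to t^*bd_j$, followed by $t^*\to bW^{(*)}$. In this section we neglect $m_b$. The two $b$ quarks then have opposite helicities and do not interfere. Neither the bino nor the right-handed quarks and squarks couple to the $W$, so no other tree diagrams contribute.

Let $q$ be the momentum of $t^*$, and write the amplitude for producing an on-shell top as $\bar u_tP_L\Psi$. Since $P_L(q\!\!\!/+m_t)P_L=m_tP_L$, the full amplitude is
\begin{equation}
\frac{m_t}{q^2-m_t^2}\,\bar u_b\gamma^\mu P_L\Psi\,J_\mu ,
\end{equation}
where $J_\mu$ contains the weak couplings, the $W$ propagator and its decay current.

We square this and integrate over the decay products of $t^*$. By Lorentz invariance the result is
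\begin{equation}
\frac{m_t^2}{(m_t^2-q^2)^2}\,A(q)\,\bar\Psi q\!\!\!/P_L\Psi .
\end{equation}
Applying the same integral to an on-shell quark of mass $q=\sqrt{q^2}$ fixes $A=2\Gamma_W(q)/q$, where $\Gamma_W(q)$ is the weak width of that quark. The factor $\bar\Psi q\!\!\!/P_L\Psi$ is the spin sum for producing it. Including the measure $dq^2/2\pi$, we find
\begin{equation}\label{five}
\Gamma_\chi\ge\int_0^{\mc^2}\frac{dq^2}{\pi}\,
\frac{m_t^2}{(m_t^2-q^2)^2}\,\frac{\Gamma_W(q)}{q}\,\Gamma_3(q).
\end{equation}
Here $\Gamma_3(q)$ is the three-body width (\ref{width}) for a top of mass $q$. The inequality allows for other decay modes.

Summed over the nine $W$ channels, the weak width is~\cite{jk}
\begin{equation}
\Gamma_W(q)=\frac{9G_F^2q^5}{192\pi^3}\int_0^1dz\,\frac{2(1-z)^2(1+2z)}{(1-zq^2/M_W^2)^2},
\end{equation}
with any pole regulated by the $W$ width. The integral is at least one in the whole range that we need:
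\begin{itemize}
\item For $q^2\le2M_W^2$, the denominator is at most one and the numerator integrates to one.
\item For $2M_W^2\le q^2\le m_t^2$, the on-shell $W$ alone contributes $247\,u(1-u)^2(1+2u)>40$, where $u=M_W^2/q^2$.
\end{itemize}
From Eqs.~(\ref{dalitz}) and (\ref{lower}) we also have
\begin{equation}
\Gamma_3(q)\ge\frac{\mc^5\,S}{1024\pi^3}\,f(q^2/\mc^2).
\end{equation}
Finally we use $(m_t^2-q^2)^2\le m_t^4$ and $\int_0^1y^2f(y)\,dy=2/525$. The result is
\begin{equation}\label{GB}
\Gamma_\chi\ge\frac{G_F^2\,\mc^6}{5600\pi^4m_t^2}\;\frac{\mc^5\,S}{1024\pi^3}.
\end{equation}
If the squarks are heavy, or if only one of them contributes, the $w_{23}$ term can be kept. Then $S$ is replaced by $\Sigma$, evaluated at $s_i=0$.

Dividing Eq.~(\ref{upper}) by Eq.~(\ref{GB}), we obtain for any squark masses above $m_t$
\begin{equation}\label{RB}
R\le2\rho^2R_0,\qquad
R_0=\frac{2800\pi^4}{3}\,\frac{m_t^7\,f(x)}{G_F^2\,\mc^{11}} .
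\end{equation}
The prefactor $2\rho^2$ is 2.6 for $M=500$~GeV. For heavy squarks the same $\Sigma$ appears in both widths, and the bound sharpens to $R\le R_0$. For a single squark it is $R\le\rho^2R_0$.

The heavy-squark result does not use the signs of the $c_i$. It therefore holds for any Majorana singlet coupled through right-handed operators $(td_j)(d_k\chi)$ with $j\ne k$. For a Dirac singlet, as in Ref.~\cite{hiller}, $R_0$ is doubled.

Table 1 lists the resulting limits. At $\mc=80$, 100 and 120~GeV they are
\begin{equation}
\B_{\rm inv}\le4.6\times10^{-8},\qquad1.3\times10^{-9},\qquad4.2\times10^{-11}.
\end{equation}
For a fair comparison with a limit quoted for a light singlet, the table also gives $\B_{\max}/f(x)$, which removes the phase space suppression. This falls below the few times $10^{-6}$ of Ref.~\cite{hiller} near $\mc=70$~GeV. It is smaller by about one order of magnitude at 80~GeV, two at 100~GeV and three at 120~GeV. The figure of Ref.~\cite{hiller} refers to the least constrained flavor structures, and for the others the improvement begins at a larger mass. Unlike a production limit, Eq.~(\ref{RB}) does not require a contact interaction at TeV energies.

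At $\mc=55$~GeV our limit on $\B_{\rm inv}$ is not competitive, but Eq.~(\ref{floor}) is informative. A branching ratio of $6.3\times10^{-7}$ already implies at least 100 expected bino decays inside the detector at the HL-LHC, before efficiencies.

For the 150~GeV sbottom of Ref.~\cite{AWYY}, Eq.~(\ref{GB}) with $\Sigma=2c_2(0)^2$ gives $c\tau_\chi\le0.5~{\rm m}/|\lambda''_{331}|^2$. The bino can thus decay inside the detector over much of the discovery region found there.

\section{Limits on the $L$-violating decay}
\label{sec3}

The operator $L_iQ_3D_3^c$ contains both sets of fields in the second line of Eq.~(\ref{fields}). The decay (\ref{LV}) proceeds through $\tilde\ell_L$, $\tilde t_L$ and $\tilde b_R$, while $\chi\to\nu b\bar b$ proceeds through $\tilde\nu$, $\tilde b_L$ and $\tilde b_R$. We define $U$, $V$ and $S$ with the second set of masses.

We keep $m_b$ in the bino decay and write $r=m_b^2/\mc^2$. Exchanging $b$ and $\bar b$ shows that $n_2$ and $n_3$ have equal Dalitz integrals. Hence $w_{12}$ and $w_{13}$ each integrate to half the integral of $n_1$, which is $\mc^8h(r)/12$ with
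\begin{equation}
h(r)=12\int_{4r}^1dy\,(1-y)^2(y-2r)\sqrt{1-4r/y}\,.
\end{equation}
In closed form, with $v=\sqrt{1-4r}$,
\begin{equation}
h(r)=(1-14r-2r^2-12r^3)\,v+24r^2(1-r^2)\ln\frac{1+v}{1-v}.
\end{equation}
Equations (\ref{width}) and (\ref{lower}) then give, for all sfermion masses,
\begin{equation}\label{GL}
\Gamma_\chi\ge\frac{\mc^5\,h(r)}{2048\pi^3}\,S .
\end{equation}

The two sets of masses are related by $SU(2)$. For $\tan\beta\ge1$,
\begin{eqnarray}
M^2_{\tilde\ell_L}-M^2_{\tilde\nu}&=&-M_W^2\cos2\beta\ \ge\ 0,\\
M^2_{\tilde t_L}-M^2_{\tilde b_L}&=&m_t^2-m_b^2+M_W^2\cos2\beta\ >\ 0 .\label{split}
\end{eqnarray}
Each $|c_i(0)|$ in the top decay is therefore no larger than its counterpart in the bino decay. Equation (\ref{upper}) remains valid with the present $S$. When the three sfermions in the top decay are heavier than the top, we obtain
\begin{equation}\label{Roff}
R\le\frac{\rho^2f(x)}{3\,h(r)}\left(\frac{m_t}{\mc}\right)^5 .
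\end{equation}

We now allow the slepton and $\tilde b_R$ to have any mass above $\mc$. We assume only $M_{\tilde t_L}\ge m_t$, which follows from Eq.~(\ref{split}) whenever $M_{\tilde b_L}\ge81$~GeV. Let $\Gamma_i$ be the top width from exchange $i$ alone, and put $\Gamma_0=m_t^5/(1024\pi^3)$. There are two cases.

First suppose $M_i\ge m_t$. Then
\begin{equation}\label{prop}
(m_t^2-s)\,|c_i(s)|\le m_t^2\,|c_i(0)| .
\end{equation}
After one Dalitz integration, $n_i$ becomes one of the two integrands in Eq.~(\ref{dalitz}), with $y=x$. In units of $m_t$, both are at most $s(1-s)^2$. This is evident for the second. For the first, $K(x,s)\le1-s-x$, so that $(1+x-s)K\le(1-s)^2$. Combining this with Eqs.~(\ref{width}) and (\ref{prop}) gives
\begin{equation}\label{off}
\Gamma_i\le\frac{m_t^5\,c_i(0)^2}{512\pi^3}\int_0^1s\,ds=\Gamma_0\,c_i(0)^2 .
\end{equation}

Next suppose $M_i<m_t$, with $i=1$ or 3. At leading order, $\Gamma_i$ is the two-body width for $t\to b\tilde\ell^+$ or $t\to\ell^+\tilde b_R$ times a branching ratio. Using $u(1-u)\le1/4$ with $u=M_i^2/m_t^2$, we find
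\begin{equation}\label{on}
\Gamma_i\le\frac{|\lambda'|^2m_t}{32\pi}\left(1-\frac{M_i^2}{m_t^2}\right)^2
\le\frac{|\lambda'|^2m_t^5}{512\pi M_i^4}
=\frac{\pi^2}{g'^2Y_i^2}\,\Gamma_0\,c_i(0)^2 .
\end{equation}
The last expression exceeds the bound (\ref{off}), so it covers both cases.

Interference is bounded by the triangle inequality, $\sqrt{\Gamma_{\rm RV}}\le\sum_i\sqrt{\Gamma_i}$. Thus
\begin{equation}\label{tri}
\sqrt{\frac{\Gamma_{\rm RV}}{\Gamma_0}}
\le\frac{2\pi}{g'}|c_1(0)|+c_2(0)+\frac{3\pi}{g'}c_3(0)
\le U+\frac{3\pi}{g'}V .
\end{equation}
By the Cauchy--Schwarz inequality, $\Gamma_{\rm RV}\le(1+9\pi^2/g'^2)\,\Gamma_0S$. Dividing by Eq.~(\ref{GL}) gives our main result,
\begin{equation}\label{Rany}
R\le\frac{2}{h(r)}\left(1+\frac{9\pi^2}{g'^2}\right)\left(\frac{m_t}{\mc}\right)^5
\simeq\frac{1.4\times10^3}{h(r)}\left(\frac{m_t}{\mc}\right)^5 .
\end{equation}
No coupling $\lambda'$ and no sfermion mass appears on the right side.

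Stop mixing changes this bound only slightly. It enters the top decay but not $\chi\to\nu b\bar b$. Let $\Delta$ be the off-diagonal entry of the stop mass-squared matrix, and let $M_L^2\ge M^2_{\tilde b_L}$ be its left-handed diagonal entry. Assume $M_{\tilde t_1}\ge2m_t$ and put $\zeta=|\Delta|/M^2_{\tilde t_1}$. The stop propagator matrix $G(s)$ satisfies
\begin{equation}
M_L^2\,G_{LL}(0)=1+\frac{|\Delta|^2}{M^2_{\tilde t_1}M^2_{\tilde t_2}}\le1+\zeta,\qquad
M_L^2\,|G_{LR}(0)|\le\zeta .
\end{equation}
The function $G_{LL}$ is a sum of poles of the same sign, so it obeys Eq.~(\ref{prop}). The function $G_{LR}$ is a product of two poles, which costs at most a further factor $4/3$, and it comes with a hypercharge four times larger. In Eq.~(\ref{tri}) we may therefore multiply $c_2(0)$ and $U$ by $\kappa=1+19\zeta/3$. The 1 in Eq.~(\ref{Rany}) becomes $\kappa^2$, a change of less than 8\% for $\zeta\le1$.

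Table 2 gives the limits from Eqs.~(\ref{ceiling}), (\ref{Roff}) and (\ref{Rany}). They decrease with $\mc$. For any coupling and any slepton and sbottom masses,
\begin{equation}\label{mainL}
\B_{\rm inv}(t\to\ell^+b\chi)\le4\times10^{-11}\,\xi\qquad(\mc\ge55~{\rm GeV}).
\end{equation}
For $\xi=1$ this is less than one event at the HL-LHC, before any cut. If the three sfermions are heavier than 250~GeV, the yield stays below one event down to $\mc=20$~GeV.

The limit (\ref{mainL}) is more than six orders of magnitude below the sensitivity projected in Ref.~\cite{alcaide}. The LHC reach of Ref.~\cite{AWYY} corresponds to $\B\simeq2\times10^{-3}$, so no part of that discovery region yields an escaping neutralino at an observable rate. Their neutralino is not a pure bino, but when only $\tilde b_R$ is light this just replaces $g'$ by $g'|N_{11}|$, where $N_{11}$ is the bino component.

Neutrino masses also restrict $\lambda'_{i33}$, typically to $10^{-4}$--$10^{-3}$~\cite{review}. Those bounds depend on soft terms and on the absence of cancellations, and we have not used them. Even $\lambda'=10^{-4}$ allows $\B\simeq6\times10^{-9}$ for a 100~GeV slepton, well above Eq.~(\ref{mainL}).

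Displaced signals are restricted as well. At $\mc=55$~GeV, Eq.~(\ref{Rany}) gives $\B\,c\tau_\chi\le7.1\times10^{-11}$~m. Any branching ratio above $10^{-7}$ thus implies $c\tau_\chi<1$~mm.

\section{Summary and discussion}
\label{sec4}

We have bounded the missing-energy signals of R-violating top decays for all values of the couplings. Raising a coupling produces more binos, but it also makes them decay sooner, so the number that escape has a maximum. The sum of squares (\ref{sos}) shows that sfermion interference cannot raise this maximum without limit.

For the $L$-violating decay, the maximum is below one HL-LHC event for $\mc\ge55$~GeV, even with on-shell sleptons or sbottoms. For the $B$-violating decay, it improves on the largest rates allowed by LHC data once $\mc$ exceeds about 70~GeV. Equation (\ref{floor}) gives the minimum rate for decays inside the detector.

The scope of these results is as follows.
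\begin{itemize}
\item[(1)] The limits apply to events in which the neutralino escapes. They do not bound the couplings or the total branching ratios. In the $L$-violating case, searches should use the chain $t\to\ell^+b\chi$, $\chi\to\nu b\bar b$, which has two more $b$ quarks and takes its missing energy from a neutrino.

\item[(2)] We obtain no improvement in the $B$-violating channel below about 70~GeV, and no limit in the $L$-violating channel for $\mc\le2m_b$. Equation (\ref{RB}) also requires squarks heavier than the top. Lighter sbottoms with this coupling are constrained by direct production~\cite{allanach}.

\item[(3)] The inequalities hold at leading order, and QCD corrections are not included. In Sec.~\ref{sec2} we also neglected $m_b$. To first order it changes Eq.~(\ref{GB}) by the fraction $-70m_b^2/\mc^2$, while the $W$ and top propagators that we dropped add $3\mc^2/(16M_W^2)+5x/8$. At 80~GeV these are $-25\%$ and $+32\%$. At 55~GeV we estimate that the $b$ mass could weaken the limit by up to a factor of two.

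\item[(4)] The argument against cancellation uses the hypercharge couplings of the bino. It does not cover a neutralino with large wino or higgsino components. A photino, for example, does not couple to the sneutrino.

\item[(5)] A $b$ tag played no role, so the method also applies to $\lambda''_{312}$, $\lambda'_{i31}$ and $\lambda'_{i32}$. For the last two, $h(r)$ is replaced by $f(r)$. These are among the channels for which the missing $b$ jet made the search of Ref.~\cite{AWYY} difficult.
\end{itemize}

\newpage
\noindent
{\small Table 1: Limits for $t\to\bar b\bar d_j\chi$ with heavy squarks, for $\xi=1$, $m_t=172.5$~GeV and $G_F=1.1664\times10^{-5}$~GeV$^{-2}$. For finite squark masses, the three middle rows are multiplied by at most $2\rho^2$. Above the branching ratio $\B_{100}$, Eq.~(\ref{floor}) gives at least 100 expected bino decays within the distance $L$ for $N_t=6\times10^9$.}
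\begin{center}
\small
\begin{tabular}{|l|ccccc|}
\hline
$\mc$ (GeV)&55&70&80&100&120\\ \hline
$f(x)$&0.479&0.305&0.210&0.0802&0.0201\\ \hline
max.\ $\B\,c\tau_\chi$ (m)&$1.5\times10^{-5}$&$6.9\times10^{-7}$&$1.1\times10^{-7}$&$3.6\times10^{-9}$&$1.2\times10^{-10}$\\
$\B_{\max}$&$8.6\times10^{-6}$&$3.2\times10^{-7}$&$4.6\times10^{-8}$&$1.3\times10^{-9}$&$4.2\times10^{-11}$\\
$\B_{\max}/f(x)$&$1.8\times10^{-5}$&$1.0\times10^{-6}$&$2.2\times10^{-7}$&$1.7\times10^{-8}$&$2.1\times10^{-9}$\\ \hline
$\B_{100}$&$6.3\times10^{-7}$&$1.3\times10^{-7}$&$5.5\times10^{-8}$&$2.0\times10^{-8}$&$1.7\times10^{-8}$\\ \hline
\end{tabular}
\end{center}

\vspace{1cm}
\noindent
{\small Table 2: Upper limits $\B_{\max}$ for $t\to\ell^+b\chi$, for $\xi=1$, $m_t=172.5$~GeV, $m_b=4.8$~GeV and $g'=0.357$. The third column follows from Eq.~(\ref{Rany}). The last follows from Eq.~(\ref{Roff}) and is to be multiplied by $\rho^2$.}
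\begin{center}
\small
\begin{tabular}{|c|c|c|c|}
\hline
$\mc$ (GeV)&$h(r)$&any slepton and sbottom masses&sfermions above $m_t$\\ \hline
20&0.379&$3.7\times10^{-8}$&$7.9\times10^{-12}$\\
30&0.663&$1.9\times10^{-9}$&$3.5\times10^{-13}$\\
55&0.886&$3.9\times10^{-11}$&$4.5\times10^{-15}$\\
80&0.944&$4.3\times10^{-12}$&$2.1\times10^{-16}$\\
100&0.964&$1.2\times10^{-12}$&$2.3\times10^{-17}$\\
120&0.975&$4.5\times10^{-13}$&$2.1\times10^{-18}$\\ \hline
\end{tabular}
\end{center}

\end{document}
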